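# Parallel Lives on Past Light Cones: Exact Equations of Motion, Local Matching, and the Limits of Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Waegell's Parallel Lives (PL) model, a quantum system consists of point-like lives, each carrying its own relative world through a single space-time. The relativistic equations of motion for the lives were left open. I give such equations for any number of massive Dirac particles in 3+1 dimensions, which may be entangled and may interact through a finite-dimensional quantum field. The relative world of a life is a configuration on its own past light cone. The equations are deterministic, Poincaré covariant and retarded, and they use no foliation. They have global solutions for almost every life, and they preserve the Born distribution of the entire relative world exactly. They are the only conserved Born-rule dynamics whose current is quadratic in the wavefunction and contains no derivatives of it. For arbitrary finite networks of interactions, I also construct a deterministic one-to-one matching of lives that obeys the Born rule and never falsifies a record. Finally, I show that the original requirement that lives agree on their whole common past contradicts quantum mechanics.

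## Overview

Everything an observer sees at one moment lies on her past light cone. The guiding idea of this article is to take that as the definition of a relative world, and to let conservation of probability determine how such a world changes.

PL originates with Brassard and Raymond-Robichaud [1], and was developed into an ontology for quantum theory by Waegell [2]. Each life has an *internal memory* of the quantum states and interactions in its past, and an *external memory* of definite outcomes. Waegell illustrated the model with examples, but gave no general proof that it reproduces quantum mechanics. He identified the relativistic dynamics of individual lives as its main open problem, and noted that the problem appeared underconstrained.

I use the following axioms: 1) Each life follows a world-line at or below the speed of light. 2) Its internal memory holds only the initial data and interactions in its causal past. 3) Its external memory holds one definite *entry* for each system, referring to the place where that system leaves this past. The third axiom is weaker than the one in [2], which retains all earlier outcomes as well.

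The main goal is to turn these axioms into a definite dynamics. Theorem 1 gives the equations of motion and proves the Born rule, and Theorem 2 shows that they are unique in a natural class. Theorem 3 pairs the lives in an arbitrary interaction network. Theorem 4 shows why the original memory rule must be weakened.

Later work on PL developed a fluid picture that leaves individual trajectories undetermined [3], and a nonrelativistic Madelung treatment [4]. Most recently, Waegell described the local wavefunction of qubits as an image on the past light cone and related it to Deutsch–Hayden descriptors, leaving spatial degrees of freedom for future work [5]. I take that view of internal memory from him.

The closest mathematical precedents are Bohmian. The hypersurface Bohm–Dirac model [6] preserves the Born distribution, and I use its current and its flux reasoning. That model is nonlocal, and it needs a space-like foliation that does not depend on the particle positions. Later versions extract the foliation from the wavefunction or admit all foliations [7]. Squires [8] proposed a local model with retarded positions, which agrees with quantum theory only approximately. Goldstein and Tumulka [9] used future light cones and no foliation, but their law does not preserve the Born distribution. They also considered contracting the current with null vectors, and set this aside because of its nonrelativistic limit.

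The new step here is that each life moves *its own entries* for the other particles, by a companion equation that keeps them on its cone. To my knowledge, this gives the first trajectory law for entire entangled configurations that is at once retarded, foliation-free and exactly Born-distributed.

## Conceptual Details

Set $\hbar=c=1$, use signature $(+,-,-,-)$, and write $x_k=(t_k,\mathbf x_k)$ and $\alpha^\mu=\gamma^0\gamma^\mu$. The causal future and past of $x$ are $J^\pm(x)$.

Consider $N$ Dirac particles with masses $m_k>0$ and charges $q_k$. They couple to a smooth, compactly supported field $A_\mu(x)$ of Hermitian operators on a finite-dimensional Hilbert space $\mathcal K$, with

$$[A_\mu(x),A_\nu(y)]=0\qquad\text{for space-like }x-y.$$

External fields are the case $\mathcal K=\mathbb C$. For an example with interaction, take $A_\mu=f_\mu\sigma_z+g_\mu\sigma_x$, where the support of $g$ is in the time-like future of every point in the support of $f$. A particle in the first region rotates a qubit, which then acts on particles in the second.

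Let $\mathcal S$ be the set of configurations $(x_1,\dots,x_N)$ in which no two points are time-like separated. The wavefunction takes values in $(\mathbb C^4)^{\otimes N}\otimes\mathcal K$ and obeys

$$\big(i\gamma_k\cdot\partial_k-q_k\gamma_k\cdot A(x_k)-m_k\big)\psi=0\quad\text{on }\mathcal S,\qquad k=1,\dots,N.\tag{1}$$

The incoming state $\psi_{\rm in}$ is any normalized free solution with smooth, compactly supported Cauchy data.

**Lemma 1.** *There is a locally Lipschitz function $\psi$, differentiable at each point of $\mathcal S$ with differential continuous on $\mathcal S$, which solves (1) and equals $\psi_{\rm in}$ when no $x_k$ lies in $J^+(\operatorname{supp}A)$. It is unique on $\mathcal S$, and has bounded spatial support for bounded times. Its value depends only on $A$ in $\bigcup_kJ^-(x_k)$ and on the early Cauchy data in $\prod_kJ^-(x_k)$.*

The proof, in the Appendix, follows the usual multi-time construction [10]. Since the characterization of $\psi$ mentions no frame, its values on $\mathcal S$ transform covariantly. Equation (1) and its adjoint give

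$$\partial_{k\mu_k}\big(\bar\psi\,\gamma_1^{\mu_1}\cdots\gamma_N^{\mu_N}\psi\big)=0\quad\text{on }\mathcal S,\text{ for each }k.\tag{2}$$

I describe the lives of particle 1. Every other particle has its own lives, obtained by exchanging labels.

A life at $x_1$ carries entries $x_2,\dots,x_N$ such that each $n_k=x_1-x_k$ is a nonzero future null vector. Let $\mathcal C$ be the $(3N+1)$-dimensional manifold of these configurations. No two points of a light cone are time-like separated, so $\mathcal C\subset\mathcal S$. With $r_k=|\mathbf x_k-\mathbf x_1|$, the manifold has the Poincaré-invariant volume

$$d\mathrm{vol}=d^4x_1\prod_{k\ge2}\frac{d^3x_k}{r_k}.$$

The Born distribution on a curved surface is the flux of the Dirac current through it [6, 11]. For lives at time $t_1=t$, with $\boldsymbol\omega_k=(\mathbf x_k-\mathbf x_1)/r_k$, this is

$$dP_t=\psi^\dagger\prod_{k\ge2}\big(1+\boldsymbol\alpha_k\cdot\boldsymbol\omega_k\big)\,\psi\;d^3x_1\cdots d^3x_N,\qquad t_k=t-r_k.\tag{3}$$

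A light cone is not a Cauchy surface, so the normalization of (3) needs proof. Let

$$I^\mu(x_1)=\int\psi^\dagger\alpha_1^\mu\psi\;d^3x_2\cdots d^3x_N,$$

with all times equal. This is the current of the reduced density matrix of particle 1.

**Lemma 2.** *For every $t$ and almost every $\mathbf x_1$,*

$$\int\psi^\dagger\alpha_1^\mu\prod_{k\ge2}\big(1+\boldsymbol\alpha_k\cdot\boldsymbol\omega_k\big)\psi\,\Big|_{t_k=t-r_k}d^3x_2\cdots d^3x_N=I^\mu(x_1).$$

*In particular, $P_t$ is a probability measure.*

This is also proved in the Appendix. It is the only place where the masses must be positive.

## The Motion of Individual Lives

The proposed equations are $dx_k/d\tau=W_k$, where $\tau$ is a curve parameter and

$$\boxed{\begin{aligned}
W_1^\mu&=\bar\psi\,\gamma_1^\mu\prod_{l\ge2}(\gamma_l\cdot n_l)\,\psi,\\
W_k^\mu&=\bar\psi\,(\gamma_1\cdot n_k)\,\gamma_k^\mu\prod_{l\ne1,k}(\gamma_l\cdot n_l)\,\psi\qquad(k\ge2).
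\end{aligned}}\tag{4}$$

The first equation moves the life. The others update its external memory. They involve only the spinor and the null vectors $n_k$, so they are manifestly covariant.

**Theorem 1.** *The dynamics (4) has the following properties.*

*(a) An orbit that starts in $\mathcal C$ is unique and stays in $\mathcal C$. The life and all its entries move toward the future, at or below the speed of light.*

*(b) For $P_t$-almost every life, the orbit extends from $t_1=-\infty$ to $t_1=+\infty$. If the lives have the distribution (3) at one time in one frame, they have it at every time in every frame.*

*(c) The total current of the lives in space-time is $I^\mu$.*

*(d) Changing the field outside $J^-(x)$, or the early data outside $J^-(x)^N$, changes neither the density of lives and worlds at $x$ nor the past history of any life at $x$.*

*Proof.* (a) For a future causal vector $u$, the matrix $\gamma^0\gamma\cdot u=u^0-\boldsymbol\alpha\cdot\mathbf u$ is positive semidefinite. Tensor products of such matrices are also positive semidefinite. Thus $u\cdot W_k\ge0$ on $\mathcal C$ for all such $u$, and each $W_k$ is future causal or zero.

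Formula (4) defines a locally Lipschitz vector field $W$ on all of $\mathbb R^{4N}$, so orbits are unique. It satisfies the algebraic identity

$$n_k\cdot W_1=\bar\psi\,(\gamma_1\cdot n_k)\prod_{l\ge2}(\gamma_l\cdot n_l)\,\psi=n_k\cdot W_k.\tag{5}$$

Hence each $n_k^2$ is conserved. An orbit could therefore leave $\mathcal C$ only at a point where some $n_k=0$. Every component of $W$ contains a factor of $n_k$, so such a point is a fixed point, and no other orbit reaches it.

(b) *Conservation.* At points of $\mathcal S$, equation (2) removes all derivatives of $\psi$ from the divergence of $W$. Only derivatives of $n_k=x_1-x_k$ remain. Writing

$$B_k=\bar\psi\,(\gamma_1\cdot\gamma_k)\prod_{l\ne1,k}(\gamma_l\cdot n_l)\,\psi,$$

we find

$$\partial_1\cdot W_1=\sum_{k\ge2}B_k,\qquad\partial_k\cdot W_k=-B_k\quad(k\ge2).\tag{6}$$

The total divergence is zero.

Near a point of $\mathcal C$, complete the functions $n_k^2/2$ to a coordinate system with further coordinates $y^a$, and let $g$ be the density of Lebesgue measure in these coordinates. By (5), $W$ has only $y$-components, so (6) says that $\partial_a(gW^a)=0$ on $\mathcal C$. There $g\,dy=d\mathrm{vol}$. Thus $W$ is a $C^1$ volume-preserving vector field on $\mathcal C$. Its flux through $\{t_1=t\}$ is $W_1^0\,d^3x_1\prod_{k\ge2} d^3x_k/r_k$, which is exactly $dP_t$.

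*Forward existence.* Let $Z_t$ be the part of $\{t_1=t\}$ where $W_1^0>0$. It has full $P_t$-measure. Along any orbit $t_1$ is nondecreasing, and it increases strictly at $Z_t$, so an orbit meets $Z_t$ at most once. The flow therefore gives one-to-one $C^1$ coordinates $(z,\tau)$, with $z\in Z_t$, on the open set swept out by these orbits. By Liouville's theorem, $d\mathrm{vol}=dP_t(z)\,d\tau$ in these coordinates.

Fix $t'>t$, and let $E\subset Z_t$ be a bounded measurable set whose forward orbits never reach $t_1=t'$. On these orbits each $x_k$ moves causally and has $t_k<t'$. They therefore remain in a bounded subset of $\mathbb R^{4N}$, and exist for all $\tau\ge0$. Bounded subsets of $\mathcal C$ have finite volume, because $1/r_k$ is locally integrable. But $E\times[0,\infty)$ has infinite volume unless $P_t(E)=0$. Hence almost every orbit reaches $t'$.

*Transport.* Project the swept-out part of $\{t_1=t'\}$ back to $Z_t$ along orbits. This is a $C^1$ map between manifolds of equal dimension, and its critical points are those with $W_1^0=0$. By Sard's theorem, almost every orbit crosses at a point of $Z_{t'}$.

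The resulting map from $Z_t$ to $Z_{t'}$ is defined almost everywhere, is injective, and preserves flux. It carries $P_t$ to the restriction of $P_{t'}$ to its image. Both measures have mass one by Lemma 2, so the image has full measure. This proves the transport claim, and also that almost every orbit at $t'$ extends back to $t$. Using integer times tending to $\pm\infty$ gives global existence.

Almost every life now has an inextendible causal world-line, which crosses every space-like hyperplane. The transport argument applies equally to a hyperplane of another frame. The flux through it is that frame's distribution (3), and has mass one by Lemma 2 in that frame.

(c) The total current is $\int W_1^\mu\prod_{k\ge2} d^3x_k/r_k$, which is the integral in Lemma 2.

(d) By Lemma 1, the change leaves $\psi$, and hence $W$, unchanged on $J^-(x)^N$. This set contains every world at $x$. By (a), it also contains their backward orbits. ∎

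Global existence for Bohm–Dirac trajectories in a fixed frame is known [12]. Here the entries can also approach the vertex of the cone, and their rates of change with $t_1$ are unbounded. The volume argument handles both difficulties together with the zeros of $\psi$.

*Example 0: Branches.* Suppose $\psi=\sum_a\psi_a$ is a sum of solutions, and that during some interval of $t_1$ no two of them are nonzero at the same point of $\mathcal C$. This is the usual idealization of distinct pointer positions. Lemma 2, applied to $\psi_a$, shows that the fraction of lives in branch $a$ is $\|\psi_a\|^2$.

No life changes branch during this interval, because its orbit is continuous and avoids the zeros of $\psi$. This remains true when packets of particle 1 from different branches overlap in space. Streamlines of $I^\mu$ alone could not tell those branches apart, since they assign one velocity to each point.

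*Example 1: A Bell test.* Let particle 1 be an observer, and let $\psi_{ab}$ be the branch in which the pointers of Alice and Bob read $a$ and $b$. Once both pointers show their readings on her past light cone, a fraction $\|\psi_{ab}\|^2$ of her lives carry that pair of results. Bell inequalities are therefore violated as usual. Yet by (d), no life of Alice is affected by Bob's setting until that setting is in its causal past.

In general, no distribution over single sets of $N$ world-lines has the Born statistics in all frames [13]. Theorem 1 does not conflict with this, because different lives do not share one set of world-lines.

## The Uniqueness of the Dynamics

One can usually add a divergence-free term to a guidance current without changing its statistics. Holland [14] showed that relativity removes this freedom for one Dirac particle. The next result fixes the motion of all the entries as well.

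By the *current of lives* I mean the vector field on $\mathcal C$ that is tangent to their orbits and whose flux, relative to $d\mathrm{vol}$, counts them.

**Theorem 2.** *Suppose a current of lives has components $\psi^\dagger L_k^\mu\psi$, where the $L_k^\mu$ are Hermitian matrices, $C^1$ on $\mathcal C$ and independent of $\psi$ and $A$. Suppose that for every free solution this current is tangent to $\mathcal C$, is conserved, and has flux (3) in every frame. Then it equals $W$.*

*Proof.* Write its difference from $W$ as $\psi^\dagger K_k^\mu\psi$, with $K_k^\mu$ Hermitian. A free solution can take any value at a given configuration. Equality of the fluxes gives $u_\mu K_1^\mu=0$ for every time-like $u$, so $K_1^\mu=0$. Tangency then gives

$$n_{k\mu}K_k^\mu=0\qquad(k\ge2).\tag{7}$$

By polarization, conservation implies that $\psi^\dagger K\varphi$ is divergence-free for any two free solutions $\psi$ and $\varphi$.

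Fix a point of $\mathcal C$, an index $k\ge2$, and a spatial direction $a$. Take $\varphi$ to be a product solution whose $k$th factor has Cauchy data, at time $t_k$ and near $\mathbf x_k$, equal to $(\mathbf y-\mathbf x_k)^a$ times a constant spinor. At the chosen point $\varphi=0$, and its only nonzero first derivatives are

$$\frac{\partial\varphi}{\partial x_k^a}=\chi,\qquad\frac{\partial\varphi}{\partial t_k}=-\alpha_k^a\chi.$$

Here $\chi$ can be any product vector. The divergence at this point is $\psi^\dagger(K_k^a-K_k^0\alpha_k^a)\chi$, so $K_k^a=K_k^0\alpha_k^a$. All three matrices are Hermitian, so $K_k^0$ commutes with every $\alpha_k^a$.

Equation (7) now reads $K_k^0(1+\boldsymbol\alpha_k\cdot\boldsymbol\omega_k)=0$. Conjugating by $\boldsymbol\alpha_k\cdot\mathbf e$, where $\mathbf e$ is a unit vector perpendicular to $\boldsymbol\omega_k$, gives $K_k^0(1-\boldsymbol\alpha_k\cdot\boldsymbol\omega_k)=0$. Adding the two equations gives $K_k^0=0$, and hence $K_k^\mu=0$. ∎

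Neither covariance of the matrices $L_k^\mu$ nor a speed limit was assumed. Both follow.

## The Local Matching Mechanism

The other setting of [2] consists of finite-dimensional systems whose lives meet one-to-one at interaction events. The same definition of a relative world works there.

A *network* is a finite acyclic set of events joined by segments of the systems' world-lines. Each system starts at a preparation of a pure state. Every other event applies a unitary to one or two systems. Each segment has a preferred basis, fixed at the event where it starts.

A *past* $D$ is a set of events containing all predecessors of its members. Its boundary $\partial D$ consists of the segments that start in $D$ and do not end in $D$. The events of $D$ define a state $\psi_D$ on $\partial D$. A *world* $\xi$ assigns a basis value to each boundary segment, and has Born weight

$$p_D(\xi)=|\langle\xi|\psi_D\rangle|^2.$$

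A life leaving an event $e$ carries a world on $\partial D_e$, where $D_e$ is the smallest past containing $e$.

For pasts $D\subset E$, write $\xi\to\eta$ if the worlds $\xi$ on $\partial D$ and $\eta$ on $\partial E$ extend to a common assignment of basis values in which every event of $E\setminus D$ has a nonzero matrix element. That is, a Feynman path of nonzero amplitude joins them. This relation is transitive, and it preserves the value of every segment in $\partial D\cap\partial E$.

**Theorem 3.** *Every network has a deterministic dynamics of lives, whose rule at $e$ uses only data in $D_e$, such that:*

*(a) the lives leaving $e$ have the distribution $p_{D_e}$;*

*(b) at a two-system event the lives are paired one-to-one, and partners agree on every segment that both list and leave with the same world;*

*(c) the successive worlds of every life satisfy $\xi\to\eta$.*

*Proof.* I first show that for $D\subset E$ there is a joint distribution with marginals $p_D$ and $p_E$, supported on $\to$. This step adapts Aaronson's use of network flows [15].

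Suppose $E$ adds one event with isometry $U$, regarding a preparation as an isometry from $\mathbb C$. Fix the values of the untouched segments, and let $v$ be the vector of incoming amplitudes. For a set $X$ of input values, let $Y$ be the set of outputs joined to $X$ by nonzero matrix elements. The corresponding projectors satisfy $U\Pi_XU^\dagger\le\Pi_Y$, so

$$\|\Pi_Xv\|^2\le\|\Pi_YUv\|^2.$$

The supply–demand theorem [16] says that weights of equal total on the two sides of a finite bipartite graph can be coupled along its edges, provided no set on the first side outweighs its set of neighbors. It gives the required distribution for one event. Adding events successively and composing the transition probabilities gives the general case. To make the choice independent of the order used, take the unique admissible joint distribution of maximum entropy.

Now let two systems arrive at $e$ with pasts $D_1$ and $D_2$, and put $F=D_1\cup D_2$. Let $\pi_i$ be the joint distribution for $D_i\subset F$, and $\pi$ the one for $F\subset D_e$. Define the interaction table

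$$T(\xi_1,\xi_2,\eta)=\sum_{\zeta:\,p_F(\zeta)>0}\pi_1(\xi_1|\zeta)\,\pi_2(\xi_2|\zeta)\,\pi(\zeta,\eta).\tag{8}$$

Its marginals are $p_{D_1}$, $p_{D_2}$ and $p_{D_e}$, and it is supported on $\xi_1\to\eta$ and $\xi_2\to\eta$. A segment in $\partial D_1\cap\partial D_2$ also lies in $\partial F$. Both $\xi_1$ and $\xi_2$ agree with $\zeta$ on it, and so with each other.

Label the lives on each segment by $[0,1)$, divided into intervals whose lengths are the Born weights. Subdivide the intervals for $\xi_1$, $\xi_2$ and $\eta$ into pieces of lengths $T(\xi_1,\xi_2,\eta)$, in a fixed lexicographic order. Translating corresponding pieces defines a length-preserving bijection from each incoming set of labels to the outgoing one. Pair the lives that receive the same outgoing label. One-system events are treated in the same way with a single input. Induction over the events completes the proof. ∎

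Property (c) makes records reliable. Suppose a past outcome has the same value on every nonzero-amplitude path leading to a life's present world, as when it was copied to a pointer whose value has not since been disturbed. Then every earlier entry for that outcome had this value, both in the life itself and in its partner before they met. The Born rule alone would not guarantee this, since it permits reshuffling the lives at every event.

## The Status of Memory in PL

Reference [2] demands more: lives that experienced different outcomes at any common past event may never meet. The following argument, based on Hardy's [17], shows that such agreement cannot be required for any property that an interaction leaves unrecorded. Related obstructions occur in extended Wigner's-friend scenarios [18].

**Theorem 4.** *Assume that lives occupy only worlds of nonzero amplitude, and that a one-system event leaves the entries for other systems unchanged. Let $U$ be a unitary and $X$ a set of its input values. Suppose some output value $o$ has nonzero matrix elements with inputs both inside and outside $X$. Then there is an experiment with two copies of $U$ in which quantum mechanics gives $(o,o)$ positive probability, but any two lives with these results disagree about whether the inputs were in $X$.*

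*Proof.* Write $|u\rangle=U^\dagger|o\rangle=a|g\rangle+b|h\rangle$, where $a,b>0$ and the unit vectors $|g\rangle$ and $|h\rangle$ are supported inside and outside $X$, respectively. Let a source prepare

$$|\Psi\rangle\propto a|hh\rangle-b|gh\rangle-b|hg\rangle.$$

Alice applies $U$ to the first system and Bob to the second, and then they meet.

We have $(\langle u|\otimes1)|\Psi\rangle\propto|g\rangle$. A life of Alice with result $o$ therefore has an entry in $X$ for Bob's system, unchanged since the source. No source world has both values in $X$, so her own input was outside $X$.

By symmetry, a life of Bob with result $o$ experienced a source world with Alice's input inside $X$ and his own outside. The two lives disagree about both inputs. Nevertheless,

$$|\langle uu|\Psi\rangle|^2=\frac{a^2b^4}{a^2+2b^2}>0.\qquad∎$$

The interaction rules of [2] assign zero weight to zero-amplitude worlds and leave the entries of absent systems unchanged. Its rule against disagreement therefore forbids meetings that quantum mechanics requires. Individual histories were dropped in [3] for simplicity, and Theorem 4 shows that agreement on them could not have been kept.

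*Example 2: Hardy's state.* Take $(|00\rangle+|01\rangle+|10\rangle)/\sqrt3$ with preferred basis $\{|0\rangle,|1\rangle\}$, and let both parties measure $\{|+\rangle,|-\rangle\}$. Alice's lives with result $-$ all came from the source world $01$, and Bob's all came from $10$. The rule of [2] thus gives $(-,-)$ probability zero, while the quantum value is $1/12$. The following table satisfies all the conditions of Theorem 3.

| Proportion | Alice's world | Bob's world | World after meeting |
|---|---|---|---|
| 8/12 | $(+,0)$ | $(0,+)$ | $(+,+)$ |
| 1/12 | $(+,1)$ | $(1,+)$ | $(+,+)$ |
| 1/12 | $(+,1)$ | $(1,-)$ | $(+,-)$ |
| 1/12 | $(-,1)$ | $(1,+)$ | $(-,+)$ |
| 1/12 | $(-,1)$ | $(1,-)$ | $(-,-)$ |

Each life keeps its own result, and replaces its outdated entry for the other system with its partner's result.

## Summary

When a relative world is a configuration on the boundary of a life's causal past, PL has an exact local dynamics. For Dirac particles this is equation (4), which is deterministic, covariant, globally solvable for almost every life, and Born-distributed in every frame. For interaction networks it is the matching (8).

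The results have limits. The continuum theory has fixed particle number and a finite-dimensional mediating field, so it is not quantum electrodynamics, and the field is given no trajectories. Its entries are contents of memory, and I have not paired them with particular lives of the other particles. One-to-one pairing is proved only for networks. Uniqueness is proved among currents quadratic in $\psi$ without derivatives. As in [2], the Born distribution of lives is an initial condition. Extending (4) to particle creation and annihilation remains open.

## Appendix

**Proof of Lemma 1.** Put

$$H_k(t)=-i\boldsymbol\alpha_k\cdot\nabla_k+m_k\gamma_k^0+q_k\alpha_k^\mu A_\mu(t,\mathbf x_k),$$

and let $U_k$ be the propagator of $H_k+\dots+H_N$. This is a symmetric hyperbolic system with smooth coefficients. Its propagator is unitary, and it evolves smooth compactly supported data to smooth solutions.

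The domain of dependence of a configuration is the product of its past cones. Indeed, the outward flux through a lateral face of that product is proportional to $\psi^\dagger(1+\boldsymbol\alpha_l\cdot\mathbf e)\psi\ge0$, with $\mathbf e$ a unit vector, so the usual energy estimate applies.

Choose a time $s$ before the support of $A$. For $t_1\le\dots\le t_N$, define

$$\psi=U_N(t_N,t_{N-1})\cdots U_2(t_2,t_1)\,U_1(t_1,s)\,\psi_{\rm in}(s),\tag{9}$$

and permute the labels for other orderings. Each expression is smooth, and the expressions agree where orderings overlap. Thus $\psi$ is locally Lipschitz. The claims about support, dependence and agreement with $\psi_{\rm in}$ follow from the domain of dependence.

Applying $i\partial_{t_k}$ to (9) inserts $H_k(t_k)$ immediately to the right of $V=U_N\cdots U_{k+1}$. The free part of $H_k$ and the matrices $\alpha_k^\mu$ commute with $V$. It remains to move the fixed matrix $O=A_\mu(x_k)$ past $V$, at a configuration in $\mathcal S$.

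At that configuration, $V$ uses $A(y)$ only for $y\in J^-(x_l)$ with $l>k$ and $y^0\ge t_k$. Such a point is not in the time-like past of $x_k$. Nor is it in the time-like future, since then $x_l$ would be too. Hence $A_\nu(y)$ commutes with $O$, by continuity in the null and coincident cases.

Replace $A_\nu$ in $V$ by $\sum_a\Pi_aA_\nu\Pi_a$, where the $\Pi_a$ are the spectral projectors of $O$. This leaves the value at the configuration unchanged, and makes $V$ commute with $O$. So (1) holds.

At a point of $\mathcal S$ that belongs to several orderings, the expressions (9) have equal values and equal spatial derivatives. By (1), they also have equal time derivatives. This gives the stated differentiability.

For uniqueness, fix a configuration in $\mathcal S$ with $t_1\le\dots\le t_N$, and take $t_0=s\le t_1$. Freeze $x_1,\dots,x_{k-1}$, and let the remaining particles range over their cones $J^-(x_l)$ at a common time in $[t_{k-1},t_k]$. By the causal argument above, these configurations lie in $\mathcal S$. Any solution obeys the hyperbolic system for $U_k$ there. Applying the energy estimate for $k=1,\dots,N$ in turn forces the value (9). ∎

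**Proof of Lemma 2.** Fix $x_1=(t,\mathbf x_1)$ and $T>0$. For $0\le\lambda\le1$, define

$$h(\mathbf y)=t-\lambda\min(|\mathbf y-\mathbf x_1|,T).$$

The graph of $h$ contains $x_1$ and has no time-like separated points. Evaluate $\psi$ at $t_k=h(\mathbf x_k)$, and put $G_k=1-\boldsymbol\alpha_k\cdot\nabla h(\mathbf x_k)\ge0$. The chain rule and (2) give, almost everywhere,

$$\partial_\lambda\Big[\psi^\dagger\alpha_1^\mu\prod_{k\ge2}G_k\,\psi\Big]=-\sum_{k\ge2}\nabla_k\cdot\Big[\partial_\lambda h(\mathbf x_k)\;\psi^\dagger\alpha_1^\mu\boldsymbol\alpha_k\prod_{l\ne1,k}G_l\,\psi\Big],$$

where $\nabla_k$ includes the dependence through $t_k$. The $k$th bracket on the right is Lipschitz and compactly supported in $\mathbf x_k$, so its divergence integrates to zero. Comparing $\lambda=1$ with $\lambda=0$ gives

$$\int\psi^\dagger\alpha_1^\mu\prod_{k\ge2}G_k\,\psi\,\Big|_{\lambda=1}d^3x_2\cdots d^3x_N=I^\mu(x_1).\tag{10}$$

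The region where all $r_k<T$ gives the integral of the lemma, truncated at radius $T$. We must show that the rest vanishes as $T\to\infty$.

Take $\mu=0$, so that the integrand is nonnegative, and integrate also over $|\mathbf x_1|\le R$. On the region $r_k\ge T$, particle $k$ has the earliest time, $s=t-T$, and $|\mathbf x_k|\ge T-R$. For large $T$, the time $s$ precedes the support of $A$.

Choose a smooth function $0\le\theta\le1$ that equals one for $|\mathbf y|\ge T-R$ and zero for $|\mathbf y|\le T-R-1$. Let $\psi'$ be the solution with data $\theta(\mathbf x_k)\psi_{\rm in}(s)$ at time $s$. By (9), $\psi'=\psi$ on the region in question. Applying (10) to $\psi'$ and integrating over all $\mathbf x_1$ bounds the contribution of that region by

$$\|\theta(\mathbf x_k)\,\psi_{\rm in}(t-T)\|^2.\tag{11}$$

This tends to zero. For a free one-particle state that is smooth and compactly supported in momentum, the group speeds $|\mathbf p|/\sqrt{\mathbf p^2+m_k^2}$ are at most some $v<1$. For any $v'$ with $v<v'<1$, nonstationary phase [19] gives decay faster than every power of $|\mathbf y|+|s|$ in the region $|\mathbf y|\ge v'|s|$. That region contains the support of $\theta$ for large $T$. Finite sums of products with such a $k$th factor are dense, and the cutoffs and propagators have norm at most one. So (11) tends to zero for every incoming state.

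Monotone convergence now proves the lemma for $\mu=0$ and almost every $|\mathbf x_1|\le R$, and $R$ is arbitrary. The integrands for spatial $\mu$ are bounded in absolute value by the one for $\mu=0$, so their remainders vanish too. Finally, $\int I^0d^3x_1=1$ by unitarity. ∎
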